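\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\title{Universality of direct images of dualizing sheaves
on normal crossing varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every bounded complex with locally free cohomology sheaves on a smooth
projective variety is, up to a twist and a shift, a direct summand of
$Rf_*\omega_X$ for a simple normal crossing variety $X$ whose strata all
dominate the base. In particular Koll\'ar's decomposition theorem fails for
normal crossing varieties and pairs over every smooth projective base of
dimension at least two.
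\end{abstract}

\section{Introduction}

A complex of sheaves is called {\em formal} if it is isomorphic, in the derived
category, to the direct sum of its shifted cohomology sheaves.
Let $f: X \to S$ be a surjective morphism of projective varieties with $X$
smooth. Koll\'ar \cite{Kollar1}, \cite{Kollar2} proved four basic theorems on
the sheaves $R^qf_*\omega_X$. They are torsion free. Their ample twists have
no higher cohomology. They are locally free if $S$ is smooth and $f$ is smooth
outside a normal crossing divisor of $S$. Finally, $Rf_*\omega_X$ is formal:
\begin{equation}\label{decomposition}
Rf_*\omega_X \cong \bigoplus_q R^qf_*\omega_X[-q].
\end{equation}

Inductive arguments in birational geometry require such theorems for reducible
varieties and for pairs. Kawamata \cite{Kawamata} extended the first three to
{\em generalized simple normal crossing (GSNC) varieties} whose closed strata
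all dominate $S$. For simple normal crossing (SNC) pairs they are due to Ambro
\cite{Ambro}, Fujino \cite{Fujino} and Fujino--Fujisawa \cite{FF};
see also \cite{FFS}.
The fourth theorem was extended to pure Hodge modules by Saito \cite{Saito},
and a special logarithmic case of Koll\'ar's results is treated by Baudin and
Tirabassi \cite{BT}.

This paper concerns the fourth theorem in the normal crossing case.
One might hope that Hodge theory, even if it does not give
(\ref{decomposition}), still restricts the extension classes which bind the
sheaves $R^qf_*\omega_X$ together. We show that, among locally free sheaves and
up to a twist, it does not restrict them at all.

More precisely, let $S$ be a smooth projective variety, and let $\mathcal{K}$
be an {\em arbitrary} bounded complex whose cohomology sheaves are locally free
and lie in non-negative degrees. We prove that a twist of $\mathcal{K}$ by a
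line bundle is a direct summand of $Rf_*\omega_X(B)$ for a smooth variety $X$
with an SNC divisor $B$. It is also a direct summand of $Rf_*\omega_X$ for an
SNC variety $X$, and for a GSNC variety whose singularities are products of
nodes (Theorem~\ref{universal}). In each case all strata dominate $S$ and all
higher direct images are locally free.

It follows that (\ref{decomposition}) fails over every $S$ with $\dim S \ge 2$,
already for two smooth varieties meeting transversally
(Corollary~\ref{failure}). We also show that the Leray spectral sequence can
have non-zero differentials of any length, even when all strata are smooth
over $S$ (Proposition~\ref{Leray}). On the other hand, (\ref{decomposition})
holds for degenerations of smooth varieties, so that these extension classes
obstruct smoothing (Proposition~\ref{smoothing}).

These results mark a limit of the theory, and we do not claim progress on the
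minimal model problems which motivated it. Our construction prescribes only a
direct summand, and it does not control the locus in $S$ over which the strata
degenerate. Remark~\ref{discriminant} explains why the second limitation is
unavoidable.

In \S 2 we encode a complex by two flags in a single vector bundle. This is
close to Zelevinsky's description of quiver representations by Schubert
conditions \cite{Zelevinsky}. In \S 3 we turn the flags into a toric vector
bundle and compute its cohomology, following the method of Klyachko
\cite{Klyachko}. The main point is that logarithmic poles along exceptional
divisors produce higher cohomology which survives arbitrarily positive twists
pulled back from below. This leaves room in \S 4 for two standard devices, the
projective bundle of Griffiths \cite{Griffiths} and a double covering.
The consequences are drawn in \S 5.

All varieties are defined over $\mathbf{C}$, and locally free sheaves have
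finite rank.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Complexes and pairs of flags}

Throughout the paper $S$ is a smooth projective variety of positive dimension.
We fix an integer $r \ge 1$ and a non-zero object $\mathcal{K}$ of
$D^b(\mathrm{coh}\,S)$ such that the sheaves $\mathcal{H}^p(\mathcal{K})$ are
locally free, and vanish unless $0 \le p \le r$.

\begin{Lem}\label{representative}
$\mathcal{K}$ is represented by a complex
\[
K^0 \xrightarrow{d} K^1 \xrightarrow{d} \dots \xrightarrow{d} K^r
\]
of locally free sheaves in which all kernels and images of $d$ are subbundles.
\end{Lem}

\begin{proof}
Take a locally free resolution $P^{\bullet}$ of $\mathcal{K}$ with $P^p = 0$
for $p > r$. Let $Z^p$ and $N^p$ be the kernel and the image of the
differential in $P^p$. We have exact sequences
\[
0 \to N^p \to Z^p \to \mathcal{H}^p(\mathcal{K}) \to 0, \qquad
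0 \to Z^{p-1} \to P^{p-1} \to N^p \to 0.
\]
Starting from $Z^r = P^r$, descending induction shows that all their terms are
locally free. Hence they split locally. We put $K^0 = P^0/N^0$ and $K^p = P^p$
for $p > 0$.
\end{proof}

Let $V$ be a locally free sheaf with subbundles $F_i, G_i$ ($1 \le i \le r$).
A {\em splitting} over an open subset $U \subset S$ is a decomposition
$V \vert_U = \bigoplus_{\lambda} V_{\lambda}$ into free sheaves such that each
$F_i$ and each $G_i$ is the sum of some of the $V_{\lambda}$.
For a summand $V_{\lambda}$, we put $\alpha_i = 1$ if
$V_{\lambda} \subset F_i$ and $\alpha_i = 0$ otherwise.
We define $\beta_i$ in the same way from $G_i$.

For a word $e = (e_1, \dots, e_r)$ in the three letters $F, G, *$, we put
\[
V_e = \bigcap_{e_i = F} F_i \ \cap \bigcap_{e_i = G} G_i,
\]
the empty intersection being $V$.
We define a complex $C^{\bullet}(V)$ as follows.
The term $C^p(V)$ is the direct sum of the $V_e$ over the words with exactly
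$p$ stars. If $e'$ arises from $e$ by replacing a letter $e_i \ne *$ by a star,
then the component $V_e \to V_{e'}$ of the differential is the inclusion
multiplied by $(-1)^{\#\{j < i \,:\, e_j = *\}}$, with a further factor $-1$
if $e_i = F$. The other components are zero.

We apply this to the complex of Lemma~\ref{representative}.
Let $V = K^0 \oplus \dots \oplus K^r$.
Then $1+d$ is an automorphism of $V$ with inverse $1-d$. We define two flags by
\begin{equation}\label{flags}
F_i = K^0 \oplus \dots \oplus K^{i-1}, \qquad G_i = (1+d)F_i.
\end{equation}
It is convenient to put also $F_0 = 0$ and $F_{r+1} = G_{r+1} = V$.

\begin{Prop}\label{two flags}
The subbundles (\ref{flags}) have a splitting near every point of $S$, and
$C^{\bullet}(V) \cong \mathcal{K}$ in $D^b(\mathrm{coh}\,S)$.
\end{Prop}

\begin{proof}
Since $d^2 = 0$, we have
\begin{equation}\label{graph}
G_{p+1} = F_p \oplus (1+d)K^p \quad (0 \le p \le r), \qquad
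G_k \subset F_{k+1} \quad (1 \le k \le r).
\end{equation}

Locally we can write $K^p = dM^{p-1} \oplus A^p \oplus M^p$ with free summands,
where $d$ is zero on $A^p$ and injective on $M^p$. Then
\[
V = \bigoplus_p \bigl( A^p \oplus M^p \oplus (1+d)M^p \bigr).
\]
Both $F_i$ and $G_i$ contain all summands with $p \le i-2$, as well as
$A^{i-1}$. We obtain $F_i$ by adding $M^{i-1}$ to these, and $G_i$ by adding
$(1+d)M^{i-1}$. This is a splitting.

For a subset $I \subset \{1, \dots, r\}$, we put
\[
V_I = \bigcap_{i \notin I} G_i, \qquad
\bar V_I = V_I \Big/ \sum_{i \in I} (F_i \cap V_I).
\]
The sheaves $\bar C^p = \bigoplus_{\#I = p} \bar V_I$ form a complex, in which
$\bar V_I \to \bar V_{I \cup \{i\}}$ is induced by the inclusion with the sign
$(-1)^{\#\{j \in I \,:\, j < i\}}$.
We define $\varphi: C^{\bullet}(V) \to \bar C^{\bullet}$ to be zero on $V_e$ if
the letter $F$ occurs in $e$. Otherwise $V_e = V_I$, where $I$ is the set of
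positions of the stars, and $\varphi$ is the projection to $\bar V_I$.
If $e_i = F$ is the only letter $F$ in $e$, then the inclusion which replaces
it by a star has image in $F_i$, and this image is killed by the projection.
Hence $\varphi$ is a morphism of complexes.

We can check locally that $\varphi$ is a quasi-isomorphism.
It is compatible with a splitting. On a summand $V_{\lambda}$, it is the tensor
product of $V_{\lambda}$ with the $r$ morphisms of two term complexes
\[
[\mathbf{C}^{\alpha_i} \oplus \mathbf{C}^{\beta_i} \to \mathbf{C}]
\longrightarrow
[\mathbf{C}^{\beta_i} \to \mathbf{C}/\mathbf{C}^{\alpha_i}].
\]
Each of these is surjective with acyclic kernel, as required.

It remains to compute $\bar C^{\bullet}$.
We have $V_I = G_k$, where $k$ is the smallest element of
$\{1, \dots, r+1\} \setminus I$.
If $I$ contains some $i > k$, then $G_k \subset F_{k+1} \subset F_i$, so that
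$\bar V_I = 0$. The only remaining subsets are $I = \{1, \dots, p\}$. Thus
\[
\bar C^p = G_{p+1}/F_p.
\]
By (\ref{graph}), the map $x \mapsto x + dx$ is a global isomorphism
$K^p \to \bar C^p$. Since $x + dx \equiv (1+d)dx$ modulo $F_{p+1}$, the
differential of $\bar C^{\bullet}$ corresponds to $(-1)^pd$.
Multiplying the terms by suitable signs, we obtain
$\bar C^{\bullet} \cong K^{\bullet}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Logarithmic forms on a product of surfaces}

Let $(u,v)$ be affine coordinates on $\mathbf{P}^2$. Let $\ell$, $\ell'$ and
$\ell''$ be the line $u=0$, the line $v=0$ and the line at infinity.
Let $\Sigma \to \mathbf{P}^2$ be the blowing-up of the origin, $E$ its
exceptional curve, and $C, C', C''$ the strict transforms of the three lines.
The form $du \wedge dv/uv$ gives an identification
\[
\omega_{\Sigma} = \mathcal{O}_{\Sigma}(-C-C'-C''-E).
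\]
We put
\[
Q = (\mathbf{P}^2)^r \times S, \qquad Y = \Sigma^r \times S,
\]
with the natural morphisms $\pi: Y \to Q$ and $g: Y \to S$.
A subscript $i$ denotes the pull-back from the $i$-th factor.
Then $D = \sum_i E_i$ is an SNC divisor on $Y$.

Let $V, F_i, G_i$ be as in (\ref{flags}). We use the same letters for their
pull-backs to $Q$, and define
\[
\begin{split}
&\mathcal{W}_0 = \mathrm{Ker} \Bigl( V \to \bigoplus_i
\bigl( (V/F_i) \vert_{\ell_i} \oplus (V/G_i) \vert_{\ell'_i} \bigr) \Bigr), \\
&\mathcal{W} = \mathcal{W}_0 \otimes
\mathcal{O}_Q \Bigl( \sum_i (\ell_i + \ell'_i) \Bigr).
\end{split}
\]
Over an open subset of $S$ with a splitting, we have
\begin{equation}\label{local W}
\mathcal{W} = \bigoplus_{\lambda} V_{\lambda} \otimes
\mathcal{O}_Q \Bigl( \sum_i (\alpha_i\ell_i + \beta_i\ell'_i) \Bigr).
\end{equation}
In particular $\mathcal{W}$ is locally free on $Q$.
For a positive integer $a$, we put
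\[
\mathcal{F}_a = \omega_{Y/S}(D) \otimes
\pi^*\Bigl( \mathcal{W} \otimes
\mathcal{O}_Q \bigl( a\sum_i \ell''_i \bigr) \Bigr).
\]
It is essential that the following holds however large $a$ is.

\begin{Prop}\label{toric}
For every $a \ge 1$, the complex $\mathcal{K}$ is a direct summand of
$Rg_*\mathcal{F}_a$. If $K^0 = 0$, then it is also a direct summand of
$Rg_*(\mathcal{F}_a \vert_D)$.
\end{Prop}

\begin{proof}
Over an open subset of $S$ with a splitting, $\mathcal{F}_a$ is the direct sum
over $\lambda$ of the external tensor products of $V_{\lambda}$ with the $r$
line bundles
\begin{equation}\label{line bundle}
\mathcal{O}_{\Sigma} \bigl( (\alpha_i-1)C + (\beta_i-1)C'
+ (\alpha_i+\beta_i)E + (a-1)C'' \bigr).
\end{equation}
For $\mathcal{F}_a(-D)$, the coefficient of $E$ is lowered by one.

The curves $C$ and $C'$ are two fibers of the ruling of $\Sigma$, while $E$ and
$C''$ are sections. We consider the open subsets
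\[
\Sigma_F = \Sigma \setminus C', \qquad \Sigma_G = \Sigma \setminus C, \qquad
\Sigma_* = \Sigma_F \cap \Sigma_G.
\]
The first two cover $\Sigma$, and all three are $\mathbf{P}^1$-bundles over
affine curves. The bundle (\ref{line bundle}) has degree
$\alpha_i + \beta_i + a - 1 \ge 0$ on the fibers. Hence neither it nor its
twist by $-E$ has higher cohomology on these open subsets.

For a word $e$, let
$Y_e = \Sigma_{e_1} \times \dots \times \Sigma_{e_r} \times S$,
and let $g_e: Y_e \to S$ be the projection.
We take the product of the $r$ Mayer--Vietoris resolutions for
$\Sigma = \Sigma_F \cup \Sigma_G$. By the above vanishing and the K\"unneth
formula, $Rg_*\mathcal{F}_a$ is represented by a complex
$\mathcal{C}^{\bullet}$ of quasi-coherent sheaves, where $\mathcal{C}^p$ is the
direct sum of the $g_{e*}(\mathcal{F}_a \vert_{Y_e})$ over the words with $p$
stars. Its differentials are restrictions, with the same signs as in
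$C^{\bullet}(V)$. Likewise $Rg_*\mathcal{F}_a(-D)$ is represented by a
subcomplex $\mathcal{C}'^{\bullet}$. Therefore $Rg_*(\mathcal{F}_a \vert_D)$ is
represented by $\mathcal{C}^{\bullet}/\mathcal{C}'^{\bullet}$.

Restriction to the open torus gives inclusions, defined on the whole of $S$,
\[
g_{e*}(\mathcal{F}_a(-D) \vert_{Y_e}) \subset
g_{e*}(\mathcal{F}_a \vert_{Y_e}) \subset
V \otimes_{\mathbf{C}}
\mathbf{C}[u_1^{\pm 1}, v_1^{\pm 1}, \dots, u_r^{\pm 1}, v_r^{\pm 1}].
\]
The last sheaf is graded by $\mathbf{Z}^{2r}$. The other two are graded
subsheaves, because the divisors in (\ref{line bundle}) and the open subsets
are torus invariant. The differentials preserve the grading.
Thus the parts of degree $0$ of $\mathcal{C}^{\bullet}$ and of
$\mathcal{C}^{\bullet}/\mathcal{C}'^{\bullet}$ are direct summands of these
complexes.

The constant function $1$ is a section of (\ref{line bundle}) on $\Sigma_F$ if
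and only if $\alpha_i = 1$, and on $\Sigma_G$ if and only if $\beta_i = 1$.
It is always a section on $\Sigma_*$. Hence the part of degree $0$ of
$g_{e*}(\mathcal{F}_a \vert_{Y_e})$ is the subsheaf $V_e$ of $V$, and that of
$\mathcal{C}^{\bullet}$ is $C^{\bullet}(V)$.
Proposition~\ref{two flags} gives the first assertion.

If $K^0 = 0$, then $F_1 = G_1 = 0$, so $\alpha_1 = \beta_1 = 0$ for every
non-zero $V_{\lambda}$. The coefficient of $E_1$ in $\mathcal{F}_a(-D)$ is then
$-1$. Since $E_1$ meets every $Y_e$, the part of degree $0$ of
$\mathcal{C}'^{\bullet}$ vanishes. This gives the second assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Universality}

We use the terminology of \cite{Kawamata}. A GSNC variety is analytically
locally a product of normal crossing varieties, and its closed strata are
smooth. Here the closed strata of a variety $X$, or of a pair $(X,B)$, are the
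irreducible components of intersections of irreducible components of $X$ and
$B$. We call a morphism to $S$ {\em horizontal} if it maps every closed stratum
onto $S$.

\begin{Thm}\label{universal}
Let $S$ be a smooth projective variety of positive dimension with an ample
divisor $H$, and let $r \ge 1$. Let $\mathcal{K} \in D^b(\mathrm{coh}\,S)$ be a
complex whose cohomology sheaves are locally free and vanish outside the
degrees $0, \dots, r$. Then for every sufficiently large integer $a$, the
complex
\[
\mathcal{K} \otimes \omega_S(aH)
\]
is a direct summand of each of the following:

(1) $Rf_*\omega_X(B)$, for a smooth projective variety $X$, an SNC divisor
$B = B_1 + \dots + B_r$ with $r$ irreducible components, and a horizontal
morphism $f: (X,B) \to S$.

(2) $Rf_*\omega_X$, for a projective GSNC variety $X$ with $2^r$ irreducible
components which is locally a product of at most $r$ nodes and a smooth
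variety, and a horizontal morphism $f: X \to S$.

(3) $Rf_*\omega_X$, for an SNC divisor $X$ in a smooth projective variety and a
horizontal morphism $f: X \to S$.

Moreover all cohomology sheaves of these three direct images are locally free.
\end{Thm}

\begin{proof}
We may assume that $\mathcal{K} \ne 0$, and we keep the notation of \S 3.

\vskip 1pc

{\em Step 1}. We replace $\mathcal{W}$ by a line bundle.

Let $n$ be the rank of $\mathcal{W}$, let $\rho: \mathbf{P}(\mathcal{W}) \to Q$
be the bundle of its rank one quotients, and let $\xi$ be the tautological
divisor. Since $\xi$ is $\rho$-very ample and $\sum \ell''_i + H$ is ample on
$Q$, the divisor
\[
L_0 = (n+1)\xi - \rho^*\det \mathcal{W}
+ a\rho^*\Bigl( \sum_i \ell''_i + H \Bigr)
\]
is very ample for all large $a$. We fix such an $a$.

Let $p: P = \mathbf{P}(\pi^*\mathcal{W}) \to Y$ be the base change of $\rho$,
and put $h = g \circ p$ and $\Delta = p^*D$. Let $L$ be the pull-back of $L_0$
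to $P$, and denote the pull-back of $\xi$ again by $\xi$.
The pair $(P,\Delta)$ is an SNC pair, every intersection of components of
$\Delta$ is irreducible, and $h$ is horizontal.
From $K_P = -n\xi + p^*(K_Y + \det \pi^*\mathcal{W})$ we obtain
\[
K_P + \Delta + L = \xi + p^*\Bigl( K_Y + D + a\sum_i C''_i + a\,g^*H \Bigr).
\]
We have $Rp_*\mathcal{O}_P(\xi) = \pi^*\mathcal{W}$, and the same formula holds
over $D$. Therefore
\begin{equation}\label{push}
\begin{split}
&Rh_*\omega_P(\Delta + L) \cong Rg_*\mathcal{F}_a \otimes \omega_S(aH), \\
&Rh_*(\omega_{\Delta} \otimes \mathcal{O}_P(L)) \cong
Rg_*(\mathcal{F}_a \vert_D) \otimes \omega_S(aH).
\end{split}
\end{equation}

\vskip 1pc

{\em Step 2}. We prove (1).

The linear system $\vert 2L \vert$ is free. By Bertini's theorem, a general
member $R$ is smooth and transversal to all closed strata of $(P,\Delta)$.
It meets each of them, because $L_0$ is ample and each stratum has positive
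dimensional image in $\mathbf{P}(\mathcal{W})$.
Let $\tau: X \to P$ be the double covering branched along $R$ with
$\tau_*\mathcal{O}_X = \mathcal{O}_P \oplus \mathcal{O}_P(-L)$.
The inverse image of each closed stratum is smooth and irreducible.
Hence $X$ is a smooth projective variety, $B = \tau^*\Delta$ is an SNC divisor
with $r$ components, and $f = h \circ \tau$ is horizontal.
Since $\omega_X = \tau^*\omega_P(L)$, we have
\begin{equation}\label{double}
\begin{split}
&\tau_*\omega_X(B) \cong \omega_P(\Delta + L) \oplus \omega_P(\Delta), \\
&\tau_*\omega_B \cong
(\omega_{\Delta} \otimes \mathcal{O}_P(L)) \oplus \omega_{\Delta}.
\end{split}
\end{equation}
Now (1) follows from (\ref{push}) and Proposition~\ref{toric}.

\vskip 1pc

{\em Step 3}. We prove (2).

Let $s_i$ be the section of $\mathcal{O}_X(B_i)$ which defines $B_i$.
In the total space of $\bigoplus_i \mathcal{O}_X(B_i)$, with fiber coordinates
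$y_i$, we define $\tilde X$ by
\[
y_i^2 = s_i^2 \qquad (i = 1, \dots, r).
\]
Those $s_i$ which vanish at a given point of $X$ are part of a coordinate
system there. So $\tilde X$ is locally a product of at most $r$ nodes and a
smooth variety. Its irreducible components are the $2^r$ copies of $X$ given by
$y_i = \pm s_i$, and each of its closed strata maps isomorphically to a closed
stratum of $(X,B)$. Thus $\tilde X$ is a GSNC variety which is horizontal over
$S$.

The projection $q: \tilde X \to X$ is finite and flat, and
$q_*\mathcal{O}_{\tilde X} =
\bigotimes_i (\mathcal{O}_X \oplus \mathcal{O}_X(-B_i))$.
By duality,
\begin{equation}\label{doubling}
q_*\omega_{\tilde X} \cong
\bigoplus_{I \subset \{1, \dots, r\}} \omega_X \Bigl( \sum_{i \in I} B_i \Bigr).
\end{equation}
One of the summands is $\omega_X(B)$, so (2) follows from (1).

\vskip 1pc

{\em Step 4}. We prove (3).

We run the construction with $r+1$ in place of $r$ and with $\mathcal{K}[-1]$
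in place of $\mathcal{K}$. We represent $\mathcal{K}[-1]$ by the shifted
complex $K^{\bullet}[-1]$, whose term of degree $0$ is zero.
The resulting divisor $B$ is an SNC variety which is horizontal over $S$.
By the second assertion of Proposition~\ref{toric}, together with (\ref{push})
and (\ref{double}), the complex $\mathcal{K}[-1] \otimes \omega_S(aH)$ is a
direct summand of $Rf_*\omega_B$.

This proves (3) up to a shift. To remove the shift we use a variant of the
construction. We return to $\mathcal{K}$ and to the data of Step 1, and put
\[
P^+ = P \times \mathbf{P}^1, \qquad
\Delta^+ = (\Delta \times \mathbf{P}^1) + (P \times \{0\}), \qquad
\mathcal{O}(L^+) = \mathcal{O}_P(L) \boxtimes \mathcal{O}_{\mathbf{P}^1}(1).
\]
Let $w: P^+ \to P$ be the projection. Then
\[
Rw_*\omega_{P^+}(L^+) = 0, \qquad
Rw_*\omega_{P^+}(\Delta^+ + L^+) = \omega_P(\Delta + L),
\]
because these line bundles have degrees $-1$ and $0$ on $\mathbf{P}^1$.
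The adjunction sequence gives
\[
Rw_*(\omega_{\Delta^+} \otimes \mathcal{O}(L^+)) \cong \omega_P(\Delta + L).
\]
Let $X^+ \to P^+$ be the double covering branched along a general member of
$\vert 2L^+ \vert$, and let $B^+$ be the inverse image of $\Delta^+$.
As in Step 2, $B^+$ is an SNC divisor in a smooth projective variety and is
horizontal over $S$. The direct image of $\omega_{B^+}$ on $P^+$ is
$(\omega_{\Delta^+} \otimes \mathcal{O}(L^+)) \oplus \omega_{\Delta^+}$.
By (\ref{push}) and Proposition~\ref{toric}, the variety $B^+$ satisfies (3).

\vskip 1pc

{\em Step 5}. We prove the local freeness.

Let $U \subset S$ be an open subset which has a splitting, and on which
$\omega_S$ and $\mathcal{O}_S(H)$ are trivial. By (\ref{local W}), the variety
$P$ together with the components of $\Delta$ and the line bundle
$\mathcal{O}_P(L)$ is, over $U$, the product of $U$ with data on a fixed
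projective variety. The same holds for $P^+$.

Each of our three direct images is a direct sum of direct images of the
following sheaves: $\omega_P(\Delta')$ and $\omega_P(\Delta' + L)$ with
$0 \le \Delta' \le \Delta$, and $\omega_{\Delta^+}$ and
$\omega_{\Delta^+} \otimes \mathcal{O}(L^+)$.
Over $U$ these are pulled back from the fixed factor.
By flat base change, their higher direct images are free on $U$.
\end{proof}

\begin{Rem}\label{discriminant}
The local freeness theorem of \cite{Kawamata} assumes that all closed strata
are smooth over the complement of an SNC divisor of $S$. This condition cannot
be added to Theorem~\ref{universal}~(2) or (3).
Indeed, for $S = \mathbf{P}^2$ such a complement has abelian fundamental group
by the theorem of Fulton and Deligne \cite{Deligne}. A polarizable pure
variation of Hodge structure on it is then, over $\mathbf{C}$, a sum of
variations of rank one. The description by canonical extensions in
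\cite{Kawamata} shows that each $R^qf_*\omega_X$ is a successive extension of
line bundles, and hence a direct sum of line bundles. So no twist of the
tangent bundle of $\mathbf{P}^2$ can be a direct summand.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The decomposition theorem}

Every bounded complex of coherent sheaves on a smooth curve is formal.
This is the only case in which (\ref{decomposition}) extends to all normal
crossing varieties:

\begin{Cor}\label{failure}
Let $S$ be a smooth projective variety with $\dim S \ge 2$.

(1) There are a smooth projective variety $X$, a smooth irreducible divisor $B$
on it, and a horizontal morphism $f: (X,B) \to S$ such that $Rf_*\omega_X(B)$
is not formal.

(2) There are a projective SNC variety $X$ with two irreducible components and
a horizontal morphism $f: X \to S$ such that $Rf_*\omega_X$ is not formal.
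\end{Cor}

\begin{proof}
A bounded complex $\mathcal{M}$ is formal if and only if, for every $p$, there
is a morphism $\mathcal{H}^p(\mathcal{M})[-p] \to \mathcal{M}$ which induces
the identity on $\mathcal{H}^p$. This property passes to direct summands.

The class
$c_1(H)^2 \in H^2(S,\Omega_S^2) = \mathrm{Ext}^2(\mathcal{O}_S,\Omega_S^2)$
is non-zero. It defines a distinguished triangle
\[
\Omega_S^2 \to \mathcal{K} \to \mathcal{O}_S[-1] \to \Omega_S^2[1].
\]
A morphism $\mathcal{O}_S[-1] \to \mathcal{K}$ inducing the identity on
$\mathcal{H}^1$ would split this triangle. So $\mathcal{K}$ is not formal.
We apply Theorem~\ref{universal}~(1) and (2) with $r = 1$.
\end{proof}

In the same way, any class in $\mathrm{Ext}^j(\mathcal{E}',\mathcal{E})$, with
$j \ge 2$ and with $\mathcal{E}, \mathcal{E}'$ locally free, defines a complex
to which Theorem~\ref{universal} applies with $r = j-1$.

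A frequently used consequence of (\ref{decomposition}) is the degeneration at
$E_2$ of the Leray spectral sequence of $\omega_X$. The summands in
Theorem~\ref{universal} are too positive to test this, so we give a separate
example. It lies in the most favorable situation of \cite{Kawamata}, where no
stratum degenerates.

\begin{Prop}\label{Leray}
For every $k \ge 2$, there are a smooth projective variety $S$ of dimension
$k$, a projective SNC variety $\tilde X$ with two irreducible components, and a
morphism $\tilde f: \tilde X \to S$ which is smooth and surjective on every
closed stratum, such that $d_k \ne 0$ in the spectral sequence
\[
E_2^{p,q} = H^p(S, R^q\tilde f_*\omega_{\tilde X})
\Rightarrow H^{p+q}(\tilde X, \omega_{\tilde X}).
\]
\end{Prop}

\begin{proof}
Let $S \subset \mathbf{P}^{k+1}$ be a smooth hypersurface of degree $k+2$.
Then $\omega_S \cong \mathcal{O}_S$, and $H^p(S,\mathcal{O}_S)$ is
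$\mathbf{C}$ for $p = 0,k$ and zero otherwise. We fix a point $s_0 \in S$.
The first projection of $M = S \times S \times \mathbf{P}^1$ has two disjoint
sections
\[
s \mapsto (s,s,0), \qquad s \mapsto (s,s_0,\infty).
\]
Let $Z$ be their union, $\mu: X \to M$ the blowing-up along $Z$, $B$ the
exceptional divisor, and $f: X \to S$ the induced morphism.
Both $X$ and $B$ are smooth over $S$, and $R\mu_*\mathcal{O}_X(-B)$ is the
ideal sheaf $I_Z$.

From the sequence $0 \to I_Z \to \mathcal{O}_M \to \mathcal{O}_Z \to 0$, we see
that $R^qf_*\mathcal{O}_X(-B)$ is $\mathcal{O}_S$ for $q = 1,k$ and zero
otherwise. Since $f$ has relative dimension $k+1$, duality gives the same
statement for $R^qf_*\omega_X(B)$. So the Leray spectral sequence of
$\omega_X(B)$ has exactly four non-zero $E_2$-terms, each of dimension one,
namely those with $p \in \{0,k\}$ and $q \in \{1,k\}$.

The restriction $H^k(M,\mathcal{O}_M) \to H^k(Z,\mathcal{O}_Z)$ is the
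isomorphism $(x,y) \mapsto (x+y,x)$ of $\mathbf{C}^2$. It follows that
$H^j(M,I_Z)$ is $\mathbf{C}$ for $j = 1,2k$ and zero otherwise.
By Serre duality, $H^*(X,\omega_X(B))$ has total dimension $2$.
Hence the only possible differential $d_k: E_k^{0,k} \to E_k^{k,1}$ is
non-zero.

Finally let $\tilde X$ be the union of two copies of $X$ glued along $B$.
As in (\ref{doubling}), the direct image of $\omega_{\tilde X}$ on $X$ is
$\omega_X \oplus \omega_X(B)$. So the above spectral sequence is a direct
summand of that of $\omega_{\tilde X}$.
\end{proof}

The GSNC varieties which arise as degenerate fibers behave differently.
The following is an easy consequence of Koll\'ar's theorems.

\begin{Prop}\label{smoothing}
Let $T$ be a smooth curve, $\mathcal{X}$ a variety with rational
singularities, and $\Phi: \mathcal{X} \to S \times T$ a projective surjective
morphism. Let $X$ be the scheme theoretic fiber of $\mathcal{X}$ over a point
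$t \in T$, and $f: X \to S$ the induced morphism. Then $Rf_*\omega_X$ is
formal.
\end{Prop}

\begin{proof}
We apply \cite{Kollar1}~Theorem~2.1 and \cite{Kollar2}~Theorem~3.1, as recalled
in the introduction, to a resolution of a projective compactification of
$\Phi$. Since $\mathcal{X}$ has rational singularities, we find that
$R\Phi_*\omega_{\mathcal{X}}$ is formal and has torsion free cohomology
sheaves.

Let $\iota: S \times \{t\} \to S \times T$ be the inclusion.
As $\mathcal{X}$ is Cohen--Macaulay and flat over $T$, adjunction and base
change give $Rf_*\omega_X \cong L\iota^*R\Phi_*\omega_{\mathcal{X}}$.
A local parameter at $t$ is not a zero divisor on a torsion free sheaf.
Therefore
\[
Rf_*\omega_X \cong \bigoplus_q \iota^*R^q\Phi_*\omega_{\mathcal{X}}[-q].
\qedhere
\]
\end{proof}

\begin{Cor}
The morphisms in Corollary~\ref{failure}~(2) and Proposition~\ref{Leray} do not
occur as fibers of any family as in Proposition~\ref{smoothing}. The same holds
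for those in Theorem~\ref{universal}~(2) and (3) whenever $\mathcal{K}$ is not
formal.
\end{Cor}

\begin{proof}
In none of these cases is the direct image of the dualizing sheaf formal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambro}
F.~Ambro, {\em Quasi-log varieties},
Proc. Steklov Inst. Math. {\bf 240} (2003), 214--233.

\bibitem{BT}
J.~Baudin and S.~Tirabassi,
{\em Effective characterization of semi-abelian varieties},
arXiv:2607.20296, \S 2.3.

\bibitem{Deligne}
P.~Deligne, {\em Le groupe fondamental du compl\'ement d'une courbe plane
n'ayant que des points doubles ordinaires est ab\'elien (d'apr\`es W.~Fulton)},
S\'eminaire Bourbaki 1979/80, Exp.~543.

\bibitem{Fujino}
O.~Fujino, {\em Foundations of the minimal model program},
MSJ Memoirs {\bf 35}, Math. Soc. Japan, 2017.

\bibitem{FF}
O.~Fujino and T.~Fujisawa,
{\em Variations of mixed Hodge structure and semipositivity theorems},
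Publ. Res. Inst. Math. Sci. {\bf 50} (2014), 589--661.

\bibitem{FFS}
O.~Fujino, T.~Fujisawa and M.~Saito,
{\em Some remarks on the semipositivity theorems},
Publ. Res. Inst. Math. Sci. {\bf 50} (2014), 85--112.

\bibitem{Griffiths}
P.~Griffiths, {\em Hermitian differential geometry, Chern classes, and positive
vector bundles}, in Global Analysis (Papers in Honor of K.~Kodaira),
Univ. Tokyo Press, 1969, 185--251.

\bibitem{Kawamata}
Y.~Kawamata, {\em Hodge theory on generalized normal crossing varieties},
Proc. Edinb. Math. Soc. {\bf 57} (2014), 175--189.

\bibitem{Klyachko}
A.~A.~Klyachko, {\em Equivariant bundles on toral varieties},
Math. USSR-Izv. {\bf 35} (1990), 337--375.

\bibitem{Kollar1}
J.~Koll\'ar, {\em Higher direct images of dualizing sheaves I},
Ann. of Math. {\bf 123} (1986), 11--42.

\bibitem{Kollar2}
J.~Koll\'ar, {\em Higher direct images of dualizing sheaves II},
Ann. of Math. {\bf 124} (1986), 171--202.

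\bibitem{Saito}
M.~Saito, {\em On Koll\'ar's conjecture},
Proc. Sympos. Pure Math. {\bf 52}, Part 2, Amer. Math. Soc., 1991, 509--517.

\bibitem{Zelevinsky}
A.~V.~Zelevinsky, {\em Two remarks on graded nilpotent classes},
Russian Math. Surveys {\bf 40} (1985), no.~1, 249--250.

\end{thebibliography}

\end{document}
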